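# Classification Is a Universal Test of Biased Randomization: The Exact Cost of Sample Splitting in Matched Observational Studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The departure of a matched sample from a randomized experiment can be measured by the largest bias parameter $\Gamma$ that the data refute. A simple method trains a classifier on some matched sets and applies Rosenbaum's bound to its predictions on the others. We determine how much better any other method can be. Every test of biased randomization that stays valid under dependence between matched sets is matched by a sample-splitting classification test, at the same $\Gamma$ and against an arbitrary class of alternatives, with a constant factor more data. As the level tends to zero the factor tends to two, and two is optimal for every $\Gamma>1$. Thresholds for consistent testing are attained with no first-order loss. Tests that rely on independence between sets can do better, but by at most a square root in sample size, and this exponent is also optimal. The main tool is an entropy inequality that bounds the distance from any assignment mechanism to the biased randomization model by its leave-one-out predictability. As an illustration, we find the largest refutable $\Gamma$ in a high-dimensional Gaussian model.

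## 1 Introduction

### 1.1 Quantifying departures from randomization

Randomization inference for matched data supposes that each unit in a matched set is equally likely to be the treated one. Rosenbaum's (2002) model lets these probabilities differ by a factor of up to $\Gamma$.

Chen, Heng, Long and Zhang (2021) proposed testing this model with observed covariates. Their sample-splitting classification permutation test (SS-CPT) learns to predict treatment from part of the sample and computes a bounding $p$-value on the rest. The smallest $\Gamma$ that is not rejected is their *residual sensitivity value* (RSV). They asked whether more powerful tests exist.

The same question arises in sensitivity analysis for hidden bias, where a planning sample is used to choose the test statistic (Heller, Rosenbaum and Small, 2009). In both settings, sample splitting gives up two things. The training sets do not enter the final statistic, and that statistic must be a sum over matched sets. Either restriction might hide a large bias that another method would find.

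### 1.2 The role of independence

Rosenbaum's model also takes assignments to be independent across sets. Matching can create dependence (Chen et al., 2021; Pimentel and Huang, 2024), and Rosenbaum's bound for pairs does not need independence. The following condition suffices.

**Assumption (Biased Randomization with Dependence, Stated Informally).** Whatever the assignments in the other matched sets, no unit is more than $\Gamma$ times as likely to be treated as another unit in its own set.

The answer to the question above depends on which version a competing test must respect. We treat both.

### 1.3 What is known about power

Classifier tests are known to attain minimax rates for testing equality of distributions over particular Gaussian, discrete and smooth classes (Kim et al., 2021; Gerber, Han and Polyanskiy, 2023). Those problems correspond to $\Gamma=1$. For $\Gamma>1$, existing results concern the design sensitivity or the best split for given families of statistics (Heller et al., 2009; Bekerman et al., 2026; Gui et al., 2026; Yin and Small, 2026). They do not compare sample splitting with all valid tests. Supplementary Material A reviews this work and the sources of our techniques.

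### 1.4 Our contribution

We prove four main results. None restricts the dimension of the covariates or the form of the alternative.

1. Any assignment mechanism lies within relative entropy $\Delta_\Gamma$ of a biased randomization, where $\Delta_\Gamma$ measures how far each assignment can be predicted from the others beyond odds $\Gamma$ (Theorem 1).
2. Suppose a test valid under dependence rejects at level $e^{-L}$ on $n$ sets. Then, with high probability, a classifier trained on slightly more than $n$ sets earns nearly $L/n$ units of log evidence per held-out set (Theorem 2).
3. The resulting factor of two in sample size is optimal for every $\Gamma>1$ (Theorem 3).
4. If a test that relies on independence needs $n$ sets, SS-CPT needs $O(n^2)$. The exponent is optimal for every $\Gamma>1$ (Theorem 4).

Section 2 sets out the model. Sections 3 to 5 present these results, Section 6 is a case study, and Section 7 discusses limitations. Proofs are collected in Supplementary Material B.

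## 2 Biased randomization with and without independence

There are $n$ matched sets of $K\ge2$ units, with one treated unit in each. Let $Z_i\in[K]=\{1,\dots,K\}$ index the treated unit of set $i$. Let $W_i$, with values in a standard Borel space, collect the covariates of its $K$ units. Write $O_i=(W_i,Z_i)$, $\mathbf W=(W_1,\dots,W_n)$ and
$$\mathcal C_\Gamma=\{\nu\in[0,\infty)^K:\ \nu_j\le\Gamma\nu_k\text{ for all }j,k\}.$$

**Assumption 1 (Biased Randomization with Independence).** Given $\mathbf W$, the $Z_i$ are independent and the law of each lies in $\mathcal C_\Gamma$.

**Assumption 2 (Biased Randomization with Dependence).** Given $\mathbf W$, the mass function $s$ of $(Z_1,\dots,Z_n)$ satisfies
$$s(z)\le\Gamma s(z')\quad\text{whenever $z$ and $z'$ differ in one coordinate.}\tag{1}$$

Neither assumption restricts the law of $\mathbf W$. Assumption 1 implies Assumption 2, and they coincide at $\Gamma=1$. Assumption 2 says that the law of $Z_i$ given $(\mathbf W,Z_{-i})$ lies in $\mathcal C_\Gamma$. It is preserved by mixing laws, permuting sets, dropping sets, and conditioning on some of the sets.

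A *level-$\alpha$ test* of either assumption is a function $\varphi(O_1,\dots,O_n)\in[0,1]$ with $E\varphi\le\alpha$ under every law obeying that assumption. Power is computed for sets drawn independently from a law $P$, as is customary (Rosenbaum, 2004). A *class of alternatives* $\mathcal P$ is any collection of such laws dominated by one $\sigma$-finite measure.

An SS-CPT with $N$ training sets and $m$ held-out sets uses $O_1,\dots,O_N$ to choose a real-valued score $q(w,j)$. It then computes
$$T=\sum_{i=N+1}^{N+m}q(W_i,Z_i),\qquad \bar p_\Gamma=\sup_s\ s(T\ge T_{\rm obs}).$$
The supremum is over laws $s$ of the held-out assignments that satisfy (1). The test rejects when $\bar p_\Gamma<\alpha$, and its RSV is $\inf\{\Gamma\ge1:\bar p_\Gamma\ge\alpha\}$. Chen et al. (2021) also exchange the two folds and apply a Bonferroni correction. One direction is enough here.

Call $e\in[0,\infty)^K$ *fair* if $\sum_j\nu_je_j\le\sum_j\nu_j$ for all $\nu\in\mathcal C_\Gamma$. Taking $\nu$ constant shows that a fair vector has entries at most $K$. Call a score *fair* if $\exp\{q(w,\cdot)\}$ is fair for every $w$.

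**Proposition 1 (Bounding $p$-value under dependence).** SS-CPT is a level-$\alpha$ test of Assumption 2. For a fair score, $\bar p_\Gamma\le e^{-T}$. For pairs, $\bar p_\Gamma$ equals Rosenbaum's usual bound computed under independence.

The same formulation covers hidden bias. Under Fisher's sharp null, the outcomes can be included in $W_i$. SS-CPT then becomes the planning-sample method, and the RSV becomes the sensitivity value of Zhao (2019).

## 3 What any test can detect: Leave-one-out predictability

We begin with a single set. For $\mu\in[0,\infty)^K$, let $a=a(\mu)$ be the smallest nonnegative solution of
$$\sum_j(a-\mu_j)_+=\sum_j(\mu_j-\Gamma a)_+.\tag{2}$$
Define
$$(\Pi\mu)_j=\min\{\max(\mu_j,a),\Gamma a\},\qquad e_j(\mu)=\frac{\mu_j}{(\Pi\mu)_j},\qquad d(\mu)=\sum_j\mu_j\log e_j(\mu),$$
with $e(0)=(1,\dots,1)$ and $0\log0=0$. The map $\Pi$ clips $\mu$ into $\mathcal C_\Gamma$ and preserves its total mass.

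For a probability vector, $d(\mu)=\mathrm{KL}(\mu\|\Pi\mu)$, where KL is relative entropy. For a pair, $d(\mu)$ is zero when the odds lie in $[1/\Gamma,\Gamma]$. Otherwise it is the binary relative entropy between $\max_j\mu_j$ and $\Gamma/(1+\Gamma)$.

**Definition 1 (Leave-One-Out Predictability).** For a joint law $S$ of $O_1,\dots,O_n$,
$$\Delta_\Gamma(S)=\sum_{i=1}^nE_S\,d\{S(Z_i=\cdot\mid\mathbf W,Z_{-i})\}.$$

**Theorem 1 (Distance to biased randomization).** For every joint law $S$, there is a law $S^*$ obeying Assumption 2, with the same law of $\mathbf W$, such that
$$\mathrm{KL}(S\|S^*)\le\Delta_\Gamma(S).$$
If the assignments are independent given $\mathbf W$ under $S$, no law obeying Assumption 2 gives a value below $\Delta_\Gamma(S)$.

**Corollary 1.** Every level-$\alpha$ test of Assumption 2 satisfies $E_S\varphi\le\alpha+\{\Delta_\Gamma(S)/2\}^{1/2}$.

Corollary 1 has two uses. When $S$ is a mixture of alternatives, it bounds the power of all tests through a prediction problem for one set. When $S$ is the law of a matched sample under the sharp null, it bounds the excess type I error of the outcome analysis at $\Gamma$, whatever dependence the matching has created.

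## 4 Optimality of the sample-splitting classification test

### 4.1 A universal score

The following algorithm starts from a prior $\Lambda$ on the alternatives.

> **Algorithm 1. SS-CPT with a clipped predictive score**
>
> **Input:** $O_1,\dots,O_{N+m}$, a prior $\Lambda$, an integer $n<N$, and $\eta\in(0,1/6)$.
>
> 1. For $t=n,\dots,N-1$, compute the posterior predictive probabilities $\mu_t(w)=\Pr_\Lambda(Z_{t+1}=\cdot\mid O_1,\dots,O_t,W_{t+1}=w)$.
> 2. Set $q_t(w,j)=\log\{\eta+(1-\eta)e_j(\mu_t(w))\}$.
> 3. Set $\hat q=(N-n)^{-1}\sum_{t=n}^{N-1}q_t$.
>
> **Output:** the bounding $p$-value $\bar p_\Gamma$ for the score $\hat q$ on the last $m$ sets.

The score $q_t$ vanishes on sets whose predicted odds are compatible with $\Gamma$, so the classifier abstains there. Each $q_t$ is fair by Lemma 1 in Supplementary Material B, and $\hat q$ is fair by convexity.

**Theorem 2 (Every test is matched by a classifier).** Let $\varphi$ be a level-$e^{-L}$ test of Assumption 2, applied to the first $n$ sets. Fix $N>n$, $m\ge1$ and $\eta\in(0,1/6)$, and put $b=3+\log K$. Consider the inequality
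$$\Pr\left[\varphi\text{ rejects and }\ \bar p_\Gamma\ge\exp\Big\{-(1-6\eta)\frac{Lm}{N}\Big\}\right]\le2\exp\left\{-\frac{\eta^2L\min(m,N-n)}{14\,b\,N}\right\}.\tag{3}$$

(a) For every prior $\Lambda$, Algorithm 1 satisfies (3) when $P$ is drawn from $\Lambda$.

(b) For every class $\mathcal P$, there is one SS-CPT with a fair score that satisfies (3) for all $P\in\mathcal P$.

The algorithm in (a) does not depend on $\varphi$ or $L$. In both parts the two tests are compared on the same data and at the same $\Gamma$. The bound does not involve $\Gamma$, the covariate space or the size of $\mathcal P$.

### 4.2 Sample size and residual sensitivity values

Let $n^{\rm dep}$ be the least sample size at which some level-$1/3$ test of Assumption 2 has power at least $2/3$ throughout $\mathcal P$. Let $n^{\rm split}(\alpha,\beta)$ be the least $N+m$ at which some level-$\alpha$ SS-CPT has power at least $1-\beta$ throughout $\mathcal P$.

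**Corollary 2 (Sample size).**

(a) There is an absolute constant $C$ such that, for all $\Gamma$, $\mathcal P$ and $\alpha,\beta\le1/3$,
$$n^{\rm dep}\le n^{\rm split}(\alpha,\beta)\le C\,(\log K)\,n^{\rm dep}\log\frac1{\alpha\beta}.$$

(b) Fix $K$, and let $\Gamma$, $\mathcal P$ and the covariate space vary with $n\to\infty$. Suppose tests of Assumption 2 on $n$ sets have level $\alpha_n\to0$ and power at least $1-\beta_n$ throughout $\mathcal P$. Then power at least $1-\beta_n-o(1)$ throughout $\mathcal P$ is attained by

- an SS-CPT with $(2+o(1))n$ sets and the same level $\alpha_n$;
- an SS-CPT with $(1+o(1))n$ sets and a level tending to zero.

The last statement shows that SS-CPT attains every sharp sample-size threshold for consistent testing, including its leading constant.

**Corollary 3 (Residual sensitivity values).** Let $\hat\Gamma$ be a statistic of the first $n$ sets with values in a finite grid $G\subset[1,\infty)$. Suppose that for each $g>1$ in $G$, rejecting when $\hat\Gamma\ge g$ is a level-$e^{-L}$ test of Assumption 2 at $g$. Take $N,\eta,b$ as in Theorem 2 and $m\ge N/(1-6\eta)$. For every $\mathcal P$, there is an SS-CPT whose RSV at level $e^{-L}$ satisfies
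$$\sup_{P\in\mathcal P}\Pr\nolimits_P(\mathrm{RSV}<\hat\Gamma)\le2|G|\exp\left\{-\frac{\eta^2L(N-n)}{14\,b\,N}\right\}.$$

### 4.3 The factor of two is sharp

**Theorem 3 (Cost of splitting).** Let $K=2$, $\Gamma>1$ and $\varepsilon\in(0,1)$. There are classes $\mathcal P_n$ and levels $\alpha_n\to0$ with the following properties.

(a) A level-$\alpha_n$ test of Assumption 2 on $n$ pairs has power tending to one uniformly over $\mathcal P_n$.

(b) Every level-$\alpha_n$ SS-CPT on at most $(2-\varepsilon)n$ pairs has minimum power over $\mathcal P_n$ tending to zero. This remains true if its scores may depend on all the held-out covariates.

In the example, exactly one of many binary covariates is imbalanced. Part (b) covers rank scores and, by a union bound, the two-direction procedure of Chen et al. (2021).

## 5 What independence adds

Define $n^{\rm ind}$ like $n^{\rm dep}$, but require the test to have its level only under Assumption 1. Write $n^{\rm split}=n^{\rm split}(1/3,1/3)$.

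**Theorem 4 (Value of independence).**

(a) There is an absolute constant $C$ such that, for all $\Gamma$ and $\mathcal P$,
$$n^{\rm ind}\le n^{\rm dep}\le n^{\rm split}\le C\,(n^{\rm ind}\log K)^2.$$

(b) Let $K=2$, $\Gamma>1$ and $\varepsilon>0$. There are classes $\mathcal P_k$ with $n^{\rm ind}=O(\sqrt k)$ and $n^{\rm dep}\ge k^{1-\varepsilon}$ for all large $k$.

In (b), the pairs fall into $k$ strata, each biased in an unknown direction. Under independence, excess agreement between two pairs of one stratum reveals the size of the bias. A classifier must also learn its direction, which takes many pairs from that stratum.

Tests that improve on every SS-CPT by more than a constant factor therefore exist, but every such test must rely on independence between matched sets.

## 6 Case study: A mean shift in many Gaussian covariates

The simulations of Chen et al. (2021) use Gaussian covariates with a mean shift. We consider a high-dimensional idealization for pairs. Put $V=1$ if the first unit is treated and $V=-1$ otherwise. Under $P_\vartheta$, the sign $V$ is uniform and the standardized within-pair covariate difference satisfies
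$$W\mid V\sim\mathcal N(V\vartheta,I_p).$$
Let $\mathcal P=\{P_\vartheta:\|\vartheta\|\ge c\}$ for a fixed $c>0$, and suppose $p/n\to\kappa\in(0,\infty)$. The true odds are unbounded, so every finite $\Gamma$ is false. The question is how large a value $n$ pairs can refute.

**Theorem 5 (Largest refutable $\Gamma$).** Fix $\alpha,\varepsilon\in(0,1)$ and define
$$\log\Gamma_n^*=\frac{2c^2\sqrt{2\log n}}{\sqrt{c^2+\kappa}}.$$

(a) If $\log\Gamma\le(1-\varepsilon)\log\Gamma_n^*$, a level-$\alpha$ SS-CPT on $n$ pairs has power tending to one uniformly over $\mathcal P$.

(b) If $\log\Gamma\ge(1+\varepsilon)\log\Gamma_n^*$, every level-$\alpha$ test of Assumption 2 has minimum power over $\mathcal P$ at most $\alpha+o(1)$.

The test in (a) trains a mean-difference classifier on most of the sample and counts only its most confident predictions.

## 7 Discussion: Summary, limitations and open questions

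Among methods that tolerate dependence between matched sets, quantifying bias is as hard as predicting treatment, up to a constant factor in sample size. Effort spent on new tests can therefore go into better scores. Algorithm 1 also indicates their form: the score should depend on the $\Gamma$ being tested and should ignore sets whose predicted odds do not exceed it.

There are four limitations. First, the results concern the best classifier, and a particular classifier may do much worse. Second, the rule in Theorem 2(b) comes from a minimax argument and need not be efficiently computable. Third, the power comparisons sample matched sets independently, although validity and Theorem 1 do not require this. Fourth, even an optimal RSV is a lower confidence limit. It does not certify that the remaining bias is small.

We have not optimized the numerical constants in (3). Whether an efficient test can always be converted into an efficient classifier at a constant cost in sample size remains open here.

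## References

Barron, A. R. (1987). Are Bayes rules consistent in information? In *Open Problems in Communication and Computation*. Springer.

Bekerman, W., Mehta, A., Hasson, R. E., Robinson, L. E., Small, D. S. and Fogarty, C. B. (2026). Powerful multivariate sensitivity analysis via sample splitting in an observational study of the effects of poverty on cardiovascular disease risk factors. arXiv:2606.04416.

Chakraborty, A., Lee, J. and Katsevich, E. (2026). Power of masking methods for adaptive testing in a multivariate normal means problem. arXiv:2601.07764.

Chen, K., Heng, S., Long, Q. and Zhang, B. (2021). Testing biased randomization assumptions and quantifying imperfect matching and residual confounding in matched observational studies. arXiv:2107.00815.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. *Biometrika*, 62.

Elias, P. (1991). Error-correcting codes for list decoding. *IEEE Trans. Inform. Theory*, 37.

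Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci.*, 39.

Gagnon-Bartsch, J. and Shem-Tov, Y. (2019). The classification permutation test. *Ann. Appl. Stat.*, 13.

Gavinsky, D. and Pudlák, P. (2019). Santha–Vazirani sources, deterministic condensers and very strong extractors. arXiv:1907.04640.

Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by classification. arXiv:2306.11085.

Goldreich, O., Goldwasser, S., Lehman, E., Ron, D. and Samorodnitsky, A. (2000). Testing monotonicity. *Combinatorica*, 20.

Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *J. R. Stat. Soc. B*, 86.

Gui, Y., Engelman, M., Herd, P., Sicinski, K., Small, D. S. and Ren, Z. (2026). Adaptive sample splitting for large-scale testing of composite hypotheses. arXiv:2612.44988.

Han, T. S. (1978). Nonnegative entropy measures of multivariate symmetric correlations. *Inform. Control*, 36.

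Heller, R., Jensen, S. T., Rosenbaum, P. R. and Small, D. S. (2010). Sensitivity analysis for the cross-match test, with applications in genomics. *J. Amer. Statist. Assoc.*, 105.

Heller, R., Rosenbaum, P. R. and Small, D. S. (2009). Split samples and design sensitivity in observational studies. *J. Amer. Statist. Assoc.*, 104.

Jha, M. and Raskhodnikova, S. (2013). Testing and reconstruction of Lipschitz functions with applications to data privacy. *SIAM J. Comput.*, 42.

Keinan, A., Shenfeld, M. and Ligett, K. (2025). How well can differential privacy be audited in one run? arXiv:2503.07199.

Kim, I., Ramdas, A., Singh, A. and Wasserman, L. (2021). Classification accuracy as a proxy for two-sample testing. *Ann. Statist.*, 49.

Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. *Ann. Statist.*, 53.

Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.*, 19.

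Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. *J. R. Stat. Soc. B*, 86.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. *Biometrika*, 91.

Steinke, T., Nasr, M. and Jagielski, M. (2023). Privacy auditing with one (1) training run. *NeurIPS*.

Yao, A. C. (1982). Theory and applications of trapdoor functions. *FOCS*.

Yin, Q. and Small, D. S. (2026). Optimal sample splitting for observational studies. arXiv:2601.22782.

Zhao, Q. (2019). On sensitivity value of pair-matched observational studies. *J. Amer. Statist. Assoc.*, 114.

## Supplementary Material A: Related work and sources of the techniques

Gagnon-Bartsch and Shem-Tov (2019) introduced classification permutation tests of covariate balance. Cox (1975) and Chakraborty, Lee and Katsevich (2026) computed the cost of splitting in normal means problems. Bekerman et al. (2026) identified sets of outcome combinations for which splitting preserves the large-sample power of the corresponding full-sample sensitivity analysis.

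For $K=2$, laws satisfying (1) are called strong Santha–Vazirani sources (see Gavinsky and Pudlák, 2019). They also arise in one-run privacy auditing (Steinke, Nasr and Jagielski, 2023). Keinan, Shenfeld and Ligett (2025) characterize the best auditor among those based on guesses, whereas our comparison is with all tests. The principle that a test of uniformity yields a predictor goes back to Yao (1982).

At $\Gamma=1$, Theorem 1 is Han's (1978) inequality. Our proof repairs violations one coordinate at a time, a device from monotonicity and Lipschitz testing (Goldreich et al., 2000; Jha and Raskhodnikova, 2013). The repair $\Pi$ is a reverse information projection, and $e(\mu)$ is the associated log-optimal e-variable (Grünwald, de Heide and Koolen, 2024; Larsson, Ramdas and Ruf, 2025).

Averaging successive Bayes predictions follows Barron (1987). Theorem 3 uses the random coding argument for list decoding (Elias, 1991). Theorem 4(a) uses the conditioning argument of Montanari (2008) and Raghavendra and Tan (2012). The test in Theorem 4(b) is close to the cross-match sensitivity analysis of Heller et al. (2010).

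## Supplementary Material B: Proofs

Write $H^2(A,B)=\int(\sqrt{dA}-\sqrt{dB})^2$. We use the chain rule, data processing, Pinsker's inequality, $H^2\le\mathrm{KL}$, and the variational inequality
$$\mathrm{KL}(A\|B)\ge E_A\log f-\log E_Bf\qquad(f\ge0).\tag{4}$$
Suppose $B$ is invariant under a finite group of permutations and $\bar A$ is the average of $A$ over that group. Then $d\bar A/dB$ is invariant, so
$$\mathrm{KL}(A\|B)=\mathrm{KL}(A\|\bar A)+\mathrm{KL}(\bar A\|B).\tag{5}$$

### B.1: Proof of Proposition 1

Condition on all covariates and on the training assignments. Under Assumption 2, the held-out assignments have a law $s$ satisfying (1). Since $\bar p_\Gamma$ is at least the exact $p$-value under $s$, the test is valid.

Under any such $s$, the law of one assignment given the preceding ones is a mixture of members of $\mathcal C_\Gamma$, and so lies in $\mathcal C_\Gamma$. For a fair score, successive conditioning gives $E_se^T\le1$, and Markov's inequality gives the bound.

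For pairs, each nonconstant summand takes its larger value with conditional probability at most $\Gamma/(1+\Gamma)$. Hence $T$ is stochastically dominated by the sum of independent terms with exactly these probabilities. That independent law satisfies (1). ∎

### B.2: Proofs of Theorem 1 and Corollary 1

**Lemma 1 (Clipping).** Let $\mu,\mu'\in[0,\infty)^K$.

(i) $\Pi\mu$ lies in $\mathcal C_\Gamma$ and has the same total mass as $\mu$. Also $\Pi(c\mu)=c\,\Pi\mu$ for $c\ge0$.

(ii) If $\mu\le\mu'$ coordinatewise, then $\Pi\mu\le\Pi\mu'$.

(iii) $e(\mu)$ is fair.

(iv) $\sum_j\mu_j\log e'_j\le d(\mu)$ for every fair $e'$.

*Proof.* Let $F(a,\mu)$ be the left side of (2) minus the right side. It is continuous, nondecreasing in $a$ and nonincreasing in $\mu$. It equals $-\sum_j\mu_j$ at $a=0$ and tends to infinity with $a$. So $a(\mu)$ exists, is homogeneous and nondecreasing in $\mu$, and is positive unless $\mu=0$. Clipping changes the total mass by $F(a,\mu)=0$ and is nondecreasing in $(a,\mu)$. This proves (i) and (ii).

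For the rest, assume $\mu\ne0$. If $\nu\in\mathcal C_\Gamma$ has smallest entry $u$, all its entries lie in $[u,\Gamma u]$. Therefore
$$\sum_j\nu_j\{e_j(\mu)-1\}=\sum_j\nu_j\frac{(\mu_j-\Gamma a)_+}{\Gamma a}-\sum_j\nu_j\frac{(a-\mu_j)_+}{a}\le-\frac uaF(a,\mu)=0,$$
which is (iii). For (iv), use $\log x\le x-1$ and then (i):
$$\sum_{j:\mu_j>0}\mu_j\log\frac{e'_j}{e_j(\mu)}\le\sum_j(\Pi\mu)_je'_j-\sum_j\mu_j\le0.\qquad∎$$

*Proof of Theorem 1.* Fix $\mathbf W$, and let $s_0$ be the conditional mass function of the assignments. An *$i$-line* is a set of $K$ points of $[K]^n$ that differ only in coordinate $i$. For $i=1,\dots,n$, obtain $s_i$ from $s_{i-1}$ by applying $\Pi$ on every $i$-line. By Lemma 1(i), $s_i$ is a mass function satisfying (1) in coordinate $i$.

This step preserves (1) in any other coordinate $k$. Indeed, that condition says that $\mu\le\Gamma\mu'$ whenever $\mu$ and $\mu'$ are the restrictions to two $i$-lines differing only in coordinate $k$. Lemma 1(i)–(ii) then give $\Pi\mu\le\Gamma\,\Pi\mu'$. Hence $s_n$ satisfies (1) in every coordinate.

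We have $s_{i-1}=e^{(i)}s_i$, where $e^{(i)}$ is fair on every $i$-line. Thus $s_0=s_n\prod_ie^{(i)}$. Applying Lemma 1(iv) to the restrictions of the original $s_0$ gives
$$\mathrm{KL}(s_0\|s_n)=\sum_i\sum_zs_0(z)\log e^{(i)}(z)\le\sum_i\ \sum_{i\text{-lines }\ell}d(s_0|_\ell).$$
The construction is measurable in $\mathbf W$. Let $S^*$ have conditional mass function $s_n$. Since $d$ is homogeneous, averaging the right side over $\mathbf W$ gives $\Delta_\Gamma(S)$.

Suppose now that the assignments are conditionally independent with laws $\mu_i$. By successive conditioning, $f=\prod_ie_{Z_i}(\mu_i)$ has mean at most one under every law obeying Assumption 2. Since $E_S\log f=\Delta_\Gamma(S)$, (4) proves the last claim. ∎

Corollary 1 follows from $E_{S^*}\varphi\le\alpha$ and Pinsker's inequality.

### B.3: Proof of Theorem 2

The proof reweights the data toward samples on which $\varphi$ rejects and the classifier does badly. The reweighted law is far from the null, so Theorem 1 makes its assignments predictable. Unless the reweighting has a large entropy cost, this predictability transfers to the original classifier.

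For a law $S$ of a pair $(U,Z)$ with $Z\in[K]$, let $\mu_u=S(Z=\cdot\mid U=u)$ and define
$$D(S)=E_S\,d(\mu_U),\qquad q_S(u,j)=\log\{\eta+(1-\eta)e_j(\mu_u)\}.$$

**Lemma 2 (Stability of the score).** For any two such laws $S$ and $S'$,
$$D(S')\ge E_{S'}q_S\ge(1-2\eta)D(S)-\frac b\eta H^2(S,S').$$

*Proof.* The first inequality is Lemma 1(iv). For the second, concavity of the logarithm gives $E_Sq_S\ge(1-\eta)D(S)$.

Next, for $0\le x\le K$,
$$x\log^2x\le(2+\log K)(x\log x-x+1).$$
To check this for $x>0$, put $y=\log x$. The quantity $y-1+e^{-y}$ is at least $y^2/2$ for $y\le0$. It is at least $y^2/(2+y)$ for $y>0$, because $(2+y)e^{-y}\ge2-y$.

Apply this inequality at $x=e_j(\mu_u)$, multiply by $(\Pi\mu_u)_j$ and sum over $j$. Since $|q_S(u,j)|\le|\log e_j(\mu_u)|$, we obtain $E_Sq_S^2\le(b-1)D(S)$.

Finally, let $s,s'$ be densities of $S,S'$, and write $s'-s=(\sqrt{s'}-\sqrt s)^2+2\sqrt s(\sqrt{s'}-\sqrt s)$. Using $q_S\ge\log\eta\ge-1/\eta$ and Cauchy–Schwarz,
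$$E_{S'}q_S-E_Sq_S\ge-\frac{H^2}\eta-2H\sqrt{(b-1)D(S)}\ge-\eta D(S)-\frac b\eta H^2.\qquad∎$$

Put $r=N-n$, $\theta=\eta/(14b)$ and $M_P(q)=\int e^{-\theta q}\,dP$.

**Lemma 3 (Exponential moment).** If $P$ is drawn from $\Lambda$, the score of Algorithm 1 satisfies
$$E\{\varphi\,M_P(\hat q)^r\}\le\exp\{-\theta(1-4\eta)Lr/N\}.\tag{6}$$

*Proof.* Throughout, $t$ runs over $n,\dots,N-1$. Let $Q$ be the joint law of $P\sim\Lambda$, the training sets $O_{1:N}$, and $r$ further sets $O'_t$. Given $P$, all these sets are independent with law $P$. Put $Y=\sum_tq_t(O'_t)$. Hölder's inequality gives $M_P(\hat q)^r\le\prod_tM_P(q_t)$, so it suffices to bound
$$A=E_Q(\varphi e^{-\theta Y}).$$

Assume $A>0$, and define
$$dR=A^{-1}\varphi e^{-\theta Y}dQ,\qquad h=\mathrm{KL}(R\|Q)-E_R\log\varphi.$$
Then $\mathrm{KL}(R\|Q)\le h<\infty$ and $\log A=-h-\theta E_RY$. We must therefore prove
$$E_RY\ge(1-4\eta)Lr/N-h/\theta.\tag{7}$$

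Let $R_t$ be the law of $O_{1:t+1}$ under $R$, and let $S^0_t$ be its average over all permutations of the $t+1$ sets. Define four further laws on $t+1$ sets, each averaged over permutations of the first $t$ sets only:

- $S^1_t$ comes from $R_t$.
- $S^2_t$ comes from $R_t$, with $Z_{t+1}$ redrawn from $\mu_t(W_{t+1})$.
- $S^3_t$ comes from drawing $(P,O_{1:t})$ under $R$ and then drawing the last set from $P$.
- $S^4_t$ comes from the law of $(O_{1:t},O'_t)$ under $R$.

In applying $D$ to these laws, $Z$ is the last assignment and $U$ is everything else. Because $\mu_t$ is symmetric in $O_{1:t}$, we have $q_{S^2_t}=q_t$ and $E_{S^4_t}q_t=E_Rq_t(O'_t)$.

*Step 1: $D(S^0_t)\ge(L-h)/N$.* By exchangeability, $\Delta_\Gamma(S^0_t)=(t+1)D(S^0_t)$. Theorem 1 gives a law $S^*$ obeying Assumption 2 with $\mathrm{KL}(S^0_t\|S^*)\le(t+1)D(S^0_t)$. Averaging $S^*$ over permutations preserves both properties, so take $S^*$ exchangeable.

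The law of $O_{1:t+1}$ under $Q$ is exchangeable, so (5) gives $\mathrm{KL}(R_t\|S^0_t)\le\mathrm{KL}(R\|Q)$. Also $E_{S^*}\varphi\le e^{-L}$. By (4) and a second use of (5),
$$L+E_R\log\varphi\le\mathrm{KL}(R_t\|S^*)\le\mathrm{KL}(R\|Q)+(t+1)D(S^0_t).$$
The claim follows because $t+1\le N$ and $D\ge0$.

*Step 2: $\sum_tH^2(S^k_t,S^{k+1}_t)\le h$ for $k=0,1,2,3$.* For $k=0$, let $R^{[t]}$ be the law of $O_{1:N}$ under $R$, averaged over permutations of the first $t$ sets. Let $Q_N$ be the law of $O_{1:N}$ under $Q$. Marginalization and (5) give
$$\mathrm{KL}(S^1_t\|S^0_t)\le\mathrm{KL}(R^{[t]}\|R^{[t+1]})=\mathrm{KL}(R^{[t]}\|Q_N)-\mathrm{KL}(R^{[t+1]}\|Q_N).$$
The sum over $t$ telescopes and is at most $\mathrm{KL}(R\|Q)$.

For $k=1,2,3$, data processing gives
$$\begin{aligned}
\mathrm{KL}(S^1_t\|S^2_t)&\le E_R\,\mathrm{KL}\{R(Z_{t+1}\in\cdot\mid O_{1:t},W_{t+1})\,\|\,\mu_t(W_{t+1})\},\\
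\mathrm{KL}(S^1_t\|S^3_t)&\le E_R\,\mathrm{KL}\{R(O_{t+1}\in\cdot\mid P,O_{1:t})\,\|\,P\},\\
\mathrm{KL}(S^4_t\|S^3_t)&\le E_R\,\mathrm{KL}\{R(O'_t\in\cdot\mid P,O_{1:N},O'_{n:t-1})\,\|\,P\}.
\end{aligned}$$
In each line, the second argument on the right is the corresponding conditional law under $Q$. As $t$ varies, the right sides are distinct terms of one chain-rule expansion. Each of the three sums is thus at most $\mathrm{KL}(R\|Q)\le h$. Now use $H^2\le\mathrm{KL}$.

*Step 3: transfer to the classifier.* Step 2 and the triangle inequality give
$$\sum_tH^2(S^0_t,S^2_t)\le4h,\qquad\sum_tH^2(S^2_t,S^4_t)\le9h.$$
Apply Lemma 2 to $(S^2_t,S^4_t)$, then to $(S^0_t,S^2_t)$, and use Step 1:
$$\begin{aligned}
E_RY&\ge(1-2\eta)\sum_tD(S^2_t)-\frac{9bh}\eta\\
&\ge(1-4\eta)\sum_tD(S^0_t)-\frac{13bh}\eta\\
&\ge(1-4\eta)\frac{Lr}N-h-\frac{13bh}\eta.
\end{aligned}$$
Since $1+13b/\eta\le1/\theta$, this proves (7). ∎

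*Proof of Theorem 2.* We first show that (6) implies (3) for any rule with a fair score. By Markov's inequality,
$$\Pr\left[\varphi\text{ rejects and }M_P(\hat q)>e^{-\theta(1-5\eta)L/N}\right]\le e^{-\theta\eta Lr/N}.$$
If $M_P(\hat q)\le e^{-\theta(1-5\eta)L/N}$, then, given $P$ and the training sets,
$$\Pr\{T\le(1-6\eta)Lm/N\}\le e^{\theta(1-6\eta)Lm/N}M_P(\hat q)^m\le e^{-\theta\eta Lm/N}.$$
Adding these bounds and using $\bar p_\Gamma\le e^{-T}$ gives (3). This proves (a).

For (b), we use the minimax theorem of Fan (1953). Let $X$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be convex. If a real function $f$ is lower semicontinuous and convex on $X$ and concave on $\mathcal Y$, then $\min_X\sup_{\mathcal Y}f=\sup_{\mathcal Y}\min_Xf$.

Choose a probability measure $\lambda$ for one set that dominates $\mathcal P$ and under which $Z$ is uniform and independent of $W$. Let $X$ consist of the rules $q(o_{1:N};w,j)$ that are fair and take values in $[\log\eta,\log K]$, modulo null sets. It is a closed, bounded, convex subset of $L^2(\lambda^{\otimes(N+1)})$, and so is weakly compact.

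Let $\mathcal Y$ be the finitely supported priors on $\mathcal P$, and put
$$f(q,\Lambda)=\int E_P\{\varphi M_P(q)^r\}\,\Lambda(dP).$$
This is linear in $\Lambda$ and convex in $q$. By bounded convergence it is norm-continuous in $q$, and hence weakly lower semicontinuous.

Lemma 3 bounds $\min_qf(q,\Lambda)$ by the right side of (6) for every $\Lambda$. The minimax theorem therefore gives one rule satisfying (6) for every $P\in\mathcal P$. Setting it to zero on the exceptional null set makes it fair everywhere. The first part of the proof now gives (3) for every $P$. ∎

### B.4: Proofs of Corollaries 2 and 3

**Lemma 4 (Majority vote).** Take a test of either assumption on $n$ sets, with level $1/3$ and power at least $2/3$. Apply it to $s$ disjoint blocks and reject if more than half of them reject. Both error probabilities are then at most $e^{-s/18}$.

*Proof.* Under the null, each block obeys the same assumption given all covariates and the earlier blocks. It therefore rejects with conditional probability at most $1/3$. Under an alternative the blocks are independent. The Hoeffding–Azuma inequality gives both bounds. ∎

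*Proof of Corollary 2.* The lower bound in (a) follows from Proposition 1. For the upper bound, apply Theorem 2(b) to the majority test with
$$n=s\,n^{\rm dep},\qquad L=s/18,\qquad N=m=2n,\qquad\eta=1/12.$$
Then $\bar p_\Gamma<e^{-s/36}$, except with probability at most $e^{-s/18}+2e^{-c_0s/b}$ for an absolute $c_0>0$. Take $s$ to be a sufficiently large multiple of $b\log\{1/(\alpha\beta)\}$.

For (b), put $L=\log(1/\alpha_n)$, $\eta=L^{-1/4}$ and $N=n+\lceil\eta n\rceil$. Take $m=\lceil N/(1-6\eta)\rceil$ for the first claim and $m=N-n$ for the second. In both cases the exponent on the right of (3) is at most $-c_1L^{1/4}$ for some $c_1>0$. The threshold for $\bar p_\Gamma$ in (3) is at most $\alpha_n$ in the first case and tends to zero in the second. ∎

*Proof of Corollary 3.* For each $g>1$ in $G$, apply Theorem 2(b) at $\Gamma=g$ to the test $\mathbf 1\{\hat\Gamma=g\}$. Use the score belonging to the observed $\hat\Gamma$, which is a function of the training sets. Since $\bar p_\Gamma$ is nondecreasing in $\Gamma$, the event $\mathrm{RSV}<\hat\Gamma$ implies $\bar p_{\hat\Gamma}\ge e^{-L}$. Sum (3) over $g$. ∎

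### B.5: Proof of Theorem 3

Code assignments as $V_i=\pm1$, write $\mathrm{kl}$ for binary relative entropy, and put $\pi_0=\Gamma/(1+\Gamma)>1/2$. Choose $\pi\in(\pi_0,1)$ so close to $\pi_0$ that
$$4\delta:=\mathrm{kl}(\pi_0,\tfrac12)-(1-\varepsilon/2)\,\mathrm{kl}(\pi,\tfrac12)>0.$$
Let $M=\lfloor\exp\{n\,\mathrm{kl}(\pi_0,\frac12)\}\rfloor$ and $\mathcal P_n=\{P_1,\dots,P_M\}$. Under $P_J$, the covariate $W_i$ is uniform on $\{\pm1\}^M$, and given $W_i$ we have $V_i=W_{iJ}$ with probability $\pi$. Put
$$\pi_n=\pi-n^{-1/3},\qquad\alpha_n=n^2\exp\{-n\,\mathrm{kl}(\pi_n,\pi_0)\},$$
and take $n$ large.

*(a)* For $v\in\{\pm1\}^n$, let $A_J(v)=\#\{i:v_i=W_{iJ}\}$, and put $k_0=\lceil n\pi_0\rceil$. Let $\mathcal G$ be the event that, for every $v$, fewer than $n$ indices $J$ have $A_J(v)\ge k_0$. This event depends only on $\mathbf W$. The test rejects if $\mathcal G$ holds and $\max_JA_J(V)\ge n\pi_n$.

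Under each alternative and for fixed $v$, the number of such indices is binomial with mean at most one, by Chernoff's bound. So $\Pr(\mathcal G^c)\le2^n/n!\to0$. Under $P_J$ we also have $A_J(V)\sim\mathrm{Bin}(n,\pi)$. The power therefore tends to one.

For the level, assume Assumption 2, fix $\mathbf W\in\mathcal G$, and put $a_{J,k}=\Pr\{A_J(V)=k\mid\mathbf W\}$. Summing (1) over neighbours gives
$$(k+1)a_{J,k+1}\le\Gamma(n-k)a_{J,k}.$$
The $\mathrm{Bin}(n,\pi_0)$ probabilities $B_k$ satisfy this with equality, so $a_{J,k}/B_k$ is nonincreasing in $k$. Hence
$$\Pr\{A_J(V)\ge n\pi_n\mid\mathbf W\}\le\frac{a_{J,k_0}}{B_{k_0}}\exp\{-n\,\mathrm{kl}(\pi_n,\pi_0)\}.$$
On $\mathcal G$ we have $\sum_Ja_{J,k_0}\le n$. Also $B_{k_0}$ is of order $n^{-1/2}$ and so exceeds $1/n$. Summing over $J$ shows that the level is at most $\alpha_n$.

*(b)* Given the training sets and all covariates, $T$ is affine in the held-out assignments. The rejection region is therefore a halfspace $A\subset\{\pm1\}^m$. It has probability at most $\alpha_n$ under every law satisfying (1). At least one of $m$ and $N$ is at most $(1-\varepsilon/2)n$.

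*Case 1: $m\le(1-\varepsilon/2)n$.* Compare the held-out assignments under $P_J$ with the null law that replaces $\pi$ by $\pi_0$. Under $P_J$, the log likelihood ratio $\ell$ has mean $m\,\mathrm{kl}(\pi,\pi_0)$ and variance $O(n)$. With $x=(1-\varepsilon/4)n\,\mathrm{kl}(\pi,\pi_0)$, the power is at most $P_J(\ell>x)+e^x\alpha_n$, which tends to zero.

*Case 2: $N\le(1-\varepsilon/2)n$.* Draw $J$ uniformly. Let $\lambda_j$ be the likelihood ratio of the training data under $P_j$ against fair coins, and let $\bar\lambda$ be the average of the $\lambda_j$. The posterior weights are $w_j=\lambda_j/(M\bar\lambda)$.

Since $\bar\lambda$ is the likelihood ratio of the mixture, $\Pr(\bar\lambda\le e^{-\delta n})\le e^{-\delta n}$. By Chebyshev's inequality, $\log\lambda_J\le N\,\mathrm{kl}(\pi,\frac12)+\delta n$ with probability tending to one. The definition of $\delta$ then gives $\Pr(w_J>e^{-\delta n})\to0$.

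Let $X_j\in\{\pm1\}^m$ be the held-out values of covariate $j$. These vectors are independent and uniform, and they are independent of $J$ and the training data. Let $g_A(x)$ be the probability that the held-out assignments lie in $A$ when $X_J=x$. Its average over $x$ is $|A|/2^m\le\alpha_n$. The average power is at most
$$o(1)+E\max_A\sum_{j:\,w_j\le e^{-\delta n}}w_j\,g_A(X_j),$$
where $A$ ranges over halfspaces with $|A|/2^m\le\alpha_n$.

By Sauer's lemma there are at most $2^{(m+1)^2}$ halfspaces. The weights in the sum satisfy $\sum w_j^2\le e^{-\delta n}$. Hoeffding's inequality and a union bound show that the maximum exceeds $\alpha_n+1/n$ with probability at most
$$2^{(2n+1)^2}\exp(-2e^{\delta n}/n^2).$$
This tends to zero, and the maximum is at most one. So the average power tends to zero. ∎

### B.6: Proof of Theorem 4

**Lemma 5 (Random subsampling).** Let $\varphi$ be a level-$\alpha$ test of Assumption 1 on $n$ sets. Apply it to a uniformly random ordered subsample of $n$ out of $n+J-1$ sets. The result is a test of Assumption 2 with level at most $\alpha+n\{\log K/(4J)\}^{1/2}$.

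*Proof.* Permute all $n+J-1$ sets at random. Their law is then exchangeable and still obeys Assumption 2. The rejection probability equals the mean of $\varphi$ on any fixed block of $n$ sets.

Let $\mathbf W$ contain all the covariates, and let $h_j\in[0,\log K]$ be the conditional Shannon entropy of $Z_{j+1}$ given $(\mathbf W,Z_{1:j})$. Given $(\mathbf W,Z_{1:j})$, compare the joint law of $Z_{j+1},\dots,Z_{j+n}$ with the product of its marginals. By exchangeability and the chain rule, the expected relative entropy between them is
$$c_j=\sum_{i=0}^{n-1}(h_j-h_{j+i}).$$
Telescoping gives $\sum_{j=0}^{J-1}c_j\le\sum_{i=0}^{n-1}i\log K$. So $c_j\le n^2\log K/(2J)$ for some $j<J$.

Each conditional marginal lies in $\mathcal C_\Gamma$, so the product law obeys Assumption 1 and gives $\varphi$ mean at most $\alpha$. Pinsker's and Jensen's inequalities finish the proof. ∎

*Proof of Theorem 4(a).* The first two inequalities are immediate. Lemma 4 with $s=33$ gives a test of Assumption 1 on $n=33\,n^{\rm ind}$ sets with both errors below $1/6$. Apply Lemma 5 with $J=\lceil9n^2\log K\rceil$. The level under Assumption 2 is at most $1/3$, and the power is unchanged. Thus $n^{\rm dep}\le n+J-1$, and Corollary 2(a) gives the last inequality. ∎

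*Proof of Theorem 4(b).* Put $\gamma=(\Gamma-1)/(\Gamma+1)>0$ and take $a\in(\gamma,1)$. The class $\mathcal P_k$ is indexed by $\sigma\in\{\pm1\}^k$. The stratum $W$ is uniform on $[k]$, and $E(V\mid W)=a\sigma_W$.

For the upper bound on $n^{\rm ind}$, take the first two pairs in every stratum containing at least two, and multiply their signs. Given $\mathbf W$, these products are independent with means at most $\gamma^2$ under Assumption 1. Under every alternative they are independent with mean $a^2$. By Hoeffding's inequality, a number $B=B(a,\gamma)$ of products suffices to make both errors at most $1/6$. Do not reject if fewer than $B$ are available.

With $n=\lceil C\sqrt k\rceil$, the number of products converges under the alternatives to a Poisson variable with mean $C^2/2$. For large $C$ and $k$, it is at least $B$ with probability above $5/6$. Hence $n^{\rm ind}=O(\sqrt k)$.

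For the lower bound, draw $\sigma$ uniformly and let $S$ be the resulting law of $n$ pairs. Let $\Sigma_i$ be the sum of the other signs in the stratum of pair $i$. Bayes' rule gives
$$E_S(V_i\mid\mathbf W,V_{-i})=a\tanh(\Sigma_i\operatorname{artanh}a).$$
Let $s$ be the least positive integer with $a\tanh(s\operatorname{artanh}a)>\gamma$. The conditional odds lie in $[1/\Gamma,\Gamma]$ unless at least $s$ other pairs share the stratum. That event has probability at most $(n/k)^s$. Since $d\le\log2$ for probability vectors on pairs, $\Delta_\Gamma(S)\le n(n/k)^s$.

By Corollary 1, level $1/3$ and power $2/3$ require $\Delta_\Gamma(S)\ge2/9$. Thus $n^{\rm dep}\ge(2/9)k^{s/(s+1)}$. Finally, $s\to\infty$ as $a\downarrow\gamma$, so $a$ can be chosen with $s/(s+1)>1-\varepsilon$. ∎

### B.7: Proof of Theorem 5

Write $\rho(x)=x^2/\sqrt{x^2+\kappa}$, which is increasing in $x>0$, and put $\rho=\rho(c)$. Then $\log\Gamma_n^*=2\rho\sqrt{2\log n}$. The vectors $Y_i=V_iW_i$ are independent $\mathcal N(\vartheta,I_p)$.

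*(a)* Train on $N=\lfloor(1-\delta)n\rfloor$ pairs, and let $u=\bar Y/\|\bar Y\|$, where $\bar Y$ is their average. Uniformly over $\|\vartheta\|\ge c$,
$$\vartheta^\top\bar Y=\|\vartheta\|^2\{1+o_P(1)\},\qquad\|\bar Y\|^2=(\|\vartheta\|^2+p/N)\{1+o_P(1)\}.$$
For a small fixed $\delta>0$, it follows that $x=u^\top\vartheta\ge(1-\varepsilon/3)\rho$ with probability tending to one. Condition on such a training sample.

Put $\tau=(1-\varepsilon/3)\sqrt{2\log n}$ and use the score $\mathbf 1\{Vu^\top W>\tau\}$. Let $B$ count the held-out pairs with $|u^\top W|>\tau$, and let $B^-$ count those with $Vu^\top W<-\tau$. By Proposition 1, $\bar p_\Gamma$ is the probability that a $\mathrm{Bin}\{B,1/(1+\Gamma)\}$ variable is at most $B^-$.

We have $Vu^\top W\sim\mathcal N(x,1)$. The normal tail estimate gives $B\ge n^{\varepsilon/3}$ with probability tending to one. The density of $\mathcal N(x,1)$ at $-y$ is $e^{-2xy}$ times its density at $y$, so
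$$E(B^-\mid B)\le Be^{-2x\tau}=o(B/\Gamma).$$
By Markov's inequality, $B^-\le B/\{2(1+\Gamma)\}$ with probability tending to one. On these events Chebyshev's inequality gives $\bar p_\Gamma\le4(1+\Gamma)/B$. This tends to zero because $\Gamma=n^{o(1)}$.

*(b)* Choose $c'>c$ with $\rho(c')<(1+\varepsilon/2)\rho$, and draw $\vartheta\sim\mathcal N\{0,(c'^2/p)I_p\}$. Then $\Pr(\|\vartheta\|\ge c)\to1$. Let $S$ be the resulting law of $n$ pairs.

Given any $n-1$ pairs, the posterior is $\mathcal N(\hat\vartheta,vI_p)$ with $v=(p/c'^2+n-1)^{-1}$. Marginally, $\hat\vartheta\sim\mathcal N\{0,(c'^2/p-v)I_p\}$, and $p(c'^2/p-v)\to\rho(c')^2$. Chi-square concentration gives $\|\hat\vartheta\|\le(1+\varepsilon/2)\rho$, except with probability exponentially small in $n$.

For the remaining pair, the predictive law of $W$ given $V$ is $\mathcal N\{V\hat\vartheta,(1+v)I_p\}$. Its leave-one-out log odds are therefore $2\hat\vartheta^\top W/(1+v)$. Their absolute value is at most $2\|\hat\vartheta\|^2+2\|\hat\vartheta\||\xi|$, with $\xi$ standard normal. When the bound on $\|\hat\vartheta\|$ holds, this can exceed $\log\Gamma$ only if
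$$|\xi|>\frac{1+\varepsilon}{1+\varepsilon/2}\sqrt{2\log n}-O(1),$$
which has probability $o(1/n)$. Hence $\Delta_\Gamma(S)\to0$.

By Corollary 1, the prior-average power of every level-$\alpha$ test is at most $\alpha+o(1)$. The prior gives $\mathcal P$ probability tending to one, so the same bound holds for the minimum power over $\mathcal P$. ∎
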